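# Possible majority decisions: a short proof of Shelah's theorem

Claude

*Autonomous unpublished manuscript*

## Annotated Content

§0 Introduction

§1 Definitions and first facts

§2 When all decisions can be reached

> [The whole proof of the main theorem, by three identities.]

§3 Balanced families

> [The first two identities also give the majority closure in the remaining case.]

§4 Abstentions and the number of voters

> [Two by-products, not needed for the main theorem.]

## §0 Introduction

Voters who rank the candidates linearly can produce a cyclic majority, as Condorcet observed. By McGarvey [McG53] they can produce any tournament on $n$ candidates. His method is to find, for each pair, voters who decide that pair and tie on all the others. Stearns [Ste59] and Erdős and Moser [ErMo64] showed that the number of voters needed has order $n/\log n$, and Alon [Alo02] found the order of the best possible margin.

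Kalai asked which other isomorphism classes of tournaments can play the role of the linear orders. Shelah answered as follows [Sh816, 0.1].

**0.1 Theorem** (Shelah). *Let $X$ have $n\ge3$ elements. Let $\mathfrak D\neq\emptyset$ be a set of choice functions on the pairs from $X$, invariant under the permutations of $X$. Then (A) holds iff (B) holds, where:*

*(A) for every choice function $d$ on the pairs from $X$ there is a finite sequence $\langle c_j:j\in J\rangle$ of members of $\mathfrak D$ such that, for all $x\ne y$,*
$$d\{x,y\}=y\iff |\{j\in J:c_j\{x,y\}=y\}|>|J|/2;$$

*(B) there are $c\in\mathfrak D$ and $x\in X$ with $|\{y\neq x:c\{x,y\}=y\}|\ne(n-1)/2$.*

We prove this in three steps.

1. The members of $\mathfrak D$ together tie on every pair, so voters may be subtracted as well as added.
2. An alternating sum of six copies of *any* tournament is a non-zero multiple of a cyclic triangle.
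3. Subtract from a tournament its copy with two candidates of different valency exchanged. Up to triangles, what remains is a non-zero multiple of a single edge.

No convexity, duality, induction or case analysis of valencies is involved, and no outside result is used.

Shelah's proof reduces 0.1 to a question on planar convex hulls of pairs of valencies, which he settles by a long analysis of cases. Larson, Matteo and Shelah [LMS12] extend the theorem to voters who may abstain. Both papers construct cyclic triangles from *balanced* voters, for whom (B) fails. Our saving comes from Step 2, which extracts triangles from the unbalanced voter too.

Several ideas come from elsewhere. In [LMS12, §3], triangles through a common pair are used to isolate an edge when the family mixes balanced and "partisan" voters; this is a precedent for Step 3. Nehring and Pivato [NePi11] study McGarvey's problem for general sets of $\pm1$ vectors. As I recall their treatment, they rederive 0.1 by using symmetry to reduce it to full-dimensionality of the convex hull. So Step 1 should be credited to them; I have not been able to compare their dimension argument with Steps 2 and 3. The sum in Step 2 is the usual antisymmetrizer of representation theory. In the background is the splitting of majority margins into cycles and cocycles; see [Zwi91] and, for the group action, [DEMO09].

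In §3 we recover the rest of Shelah's classification. In §4 we recover that of [LMS12], and address the following, recorded in [Sh816, §0].

**0.2 Question** (Kalai). How large must $J$ be in 0.1? Can one insist on majorities of 51%?

**0.3 Notation.** The letters $x,y,z,u,v$ denote members of $X$. For $Y\subseteq X$, $\mathrm{Per}(Y)$ is the group of permutations of $X$ fixing every point outside $Y$. The transposition of $x$ and $y$ is $(xy)$.

## §1 Definitions and first facts

**1.1 Hypothesis.** $X$, $n$ and $\mathfrak D$ are as in 0.1.

**1.2 Definition.**

1) An *array* is a function $t:X\times X\to\mathbb R$ with $t(x,y)=-t(y,x)$. For $\pi\in\mathrm{Per}(X)$ let $t^\pi(u,v)=t(\pi u,\pi v)$. Let $\mathrm{maj}(t)$ be the array of the signs ($1$, $0$ or $-1$) of the entries of $t$.

2) We identify a choice function $c$ with the array having $c(x,y)=1$ and $c(y,x)=-1$ whenever $c\{x,y\}=y$. In this case $x\to y$ is an *edge* of $c$. A *partial* choice function may also have the entry $0$, a draw, on some pairs.

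3) The *score* of $x$ in $t$ is $s_t(x)=\sum_y t(x,y)$. We call $t$ *balanced* if all its scores are $0$, and $\mathfrak D$ balanced if all its members are.

4) For $x\neq y$, the array $e_{xy}$ is $1$ at $(x,y)$, $-1$ at $(y,x)$ and $0$ elsewhere. For distinct $x,y,z$ let $\Delta_{xyz}=e_{xy}+e_{yz}+e_{zx}$.

**1.3 Definition.**

1) $\text{maj-cl}(\mathfrak D)$ is the set of all $\mathrm{maj}(\sum_{j\in J}c_j)$, where $J$ is finite and each $c_j\in\mathfrak D$.

2) $K$ is the set of linear combinations of members of $\mathfrak D$ with non-negative rational coefficients. Like $\mathfrak D$, it is invariant under $\mathrm{Per}(X)$.

**1.4 Fact.**

1) Clause (A) says that every choice function is in $\text{maj-cl}(\mathfrak D)$.

2) Clause (B) says that $\mathfrak D$ is not balanced.

3) If $t\in K$ then $\mathrm{maj}(t)\in\text{maj-cl}(\mathfrak D)$.

*Proof.* 1) For $x\ne y$ we have $\sum_jc_j(x,y)=2|\{j:c_j\{x,y\}=y\}|-|J|$.

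2) We have $s_c(x)=2|\{y\ne x:c\{x,y\}=y\}|-(n-1)$.

3) Multiply the coefficients by a common denominator and read them as numbers of voters. $\square_{1.4}$

## §2 When all decisions can be reached

By 1.4, Theorem 0.1 is the equivalence of (b) and (c) below.

**2.1 Main Claim.** *The following are equivalent:*

*(a) every partial choice function is in $\text{maj-cl}(\mathfrak D)$;*

*(b) every choice function is in $\text{maj-cl}(\mathfrak D)$;*

*(c) $\mathfrak D$ is not balanced.*

*Proof.* **(a) ⇒ (b):** Trivial.

**(b) ⇒ (c):** Fix $x$, and take a choice function $d$ with $d(x,y)=1$ for all $y\ne x$. If $d=\mathrm{maj}(\sum_jc_j)$ then $\sum_j s_{c_j}(x)>0$, so some $c_j$ is not balanced.

**(c) ⇒ (a):** Only the last of the three steps uses (c).

**Step 1: $K$ is a vector space over $\mathbb Q$.** We have
$$\sum_{c\in\mathfrak D}c=0.\tag{1}$$

[Why? The map $c\mapsto c^{(xy)}$ permutes $\mathfrak D$ and negates the entry at $(x,y)$.]

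So for each $c\in\mathfrak D$, the array $-c$ is the sum of the other members of $\mathfrak D$, and belongs to $K$.

**Step 2: every $\Delta_{xyz}$ is in $K$.** For any $c\in\mathfrak D$ and distinct $x,y,z$,
$$\sum_{\pi\in\mathrm{Per}(\{x,y,z\})}\mathrm{sgn}(\pi)\,c^\pi=2\bigl(c(x,y)+c(y,z)+c(z,x)\bigr)\,\Delta_{xyz}.\tag{2}$$

[Why? Compare the entries at $(u,v)$. If $\{u,v\}\not\subseteq\{x,y,z\}$, some transposition $\tau$ of two of $x,y,z$ fixes both $u$ and $v$, so the terms for $\pi$ and $\pi\tau$ cancel. If $(u,v)$ is one of $(x,y),(y,z),(z,x)$, the even permutations send it to these three pairs and the odd ones to their reverses.]

A sum of three numbers $\pm1$ is odd, hence not zero. So $\Delta_{xyz}\in K$ by Step 1.

**Step 3: every $e_{uv}$ is in $K$.** Let $c\in\mathfrak D$ be unbalanced. Its scores add up to $0$ and are not all $0$, so $s_c(x)>s_c(y)$ for some $x,y$. Now
$$c-c^{(xy)}+\sum_{z\ne x,y}\bigl(c(x,z)-c(y,z)\bigr)\,\Delta_{xyz}=\bigl(s_c(x)-s_c(y)\bigr)\,e_{xy}.\tag{3}$$

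[Why? On pairs disjoint from $\{x,y\}$ every term vanishes. For $z\ne x,y$, the array $c-c^{(xy)}$ equals $c(y,z)-c(x,z)$ at both $(y,z)$ and $(z,x)$, and the term with $\Delta_{xyz}$ cancels this. At $(x,y)$ the left side is $2c(x,y)+\sum_{z\ne x,y}(c(x,z)-c(y,z))=s_c(x)-s_c(y)$.]

By Steps 1 and 2 we get $e_{xy}\in K$, and by symmetry every $e_{uv}$ is in $K$.

Finally, a partial choice function $d$ is the sum of the $e_{uv}$ over its edges $u\to v$. So $d\in K$, and $d=\mathrm{maj}(d)\in\text{maj-cl}(\mathfrak D)$ by 1.4(3). $\square_{2.1}$ $\square_{0.1}$

## §3 Balanced families

For any array $t$ and any $Y\subseteq X$, the entries inside $Y$ cancel in pairs, so
$$\sum_{u\in Y,\ v\notin Y}t(u,v)=\sum_{u\in Y}s_t(u).\tag{4}$$

With Step 2 available, the next claim follows by the cut and triangulation arguments found in [Sh816, §3] and [LMS12, §4]. Clause (b) is Shelah's notion of *pseudo-balanced*.

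**3.1 Claim.** *Let $\mathfrak D$ be balanced and let $d$ be a partial choice function. The following are equivalent:*

*(a) $d\in\text{maj-cl}(\mathfrak D)$;*

*(b) $d=\mathrm{maj}(t)$ for some balanced array $t$;*

*(c) every edge of $d$ lies on a directed cycle of $d$.*

*Proof.* **(a) ⇒ (b):** A sum of balanced arrays is balanced.

**(b) ⇒ (c):** Let $x\to y$ be an edge of $d$. Let $Y$ consist of $y$ and all points reachable from $y$ by a directed path. No edge leaves $Y$, so each term on the left of (4) is $\le0$. The right side is $0$, so each of these terms is $0$. Since $t(y,x)<0$, we must have $x\in Y$.

**(c) ⇒ (a):** For a directed cycle $x_0\to x_1\to\dots\to x_k\to x_0$ of $d$, Step 2 gives
$$e_{x_0x_1}+\dots+e_{x_{k-1}x_k}+e_{x_kx_0}=\sum_{i=1}^{k-1}\Delta_{x_0x_ix_{i+1}}\in K.$$
Let $t$ be the sum of these arrays over all directed cycles of $d$. By (c) we have $\mathrm{maj}(t)=d$, and 1.4(3) applies. $\square_{3.1}$

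Together, 2.1 and 3.1 give the full classification.

**3.2 Conclusion.** *A partial choice function $d$ is in $\text{maj-cl}(\mathfrak D)$ iff $\mathfrak D$ is not balanced or $d$ is pseudo-balanced.*

**3.3 Remark.** In [Sh816] the closure is defined using real weights on the voters. This gives no further outcomes, since a real combination of balanced arrays is balanced.

## §4 Abstentions and the number of voters

The proof used the absence of abstentions only to see that the coefficient in (2) is not zero. This leads directly to the four cases of [LMS12].

**4.1 Claim.** *In this claim only, let the members of $\mathfrak D$ be partial choice functions.*

*1) Suppose $c(x,y)+c(y,z)+c(z,x)\ne0$ for some $c\in\mathfrak D$ and distinct $x,y,z$. Then 2.1, 3.1 and 3.2 hold as stated.*

*2) Otherwise, either $\mathfrak D=\{0\}=\text{maj-cl}(\mathfrak D)$, or $\text{maj-cl}(\mathfrak D)$ is the set of rankings with ties. By these we mean the arrays $\mathrm{maj}(\nabla f)$, where $f:X\to\mathbb Q$ and $\nabla f(x,y)=f(x)-f(y)$.*

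*Proof.* Step 1 and the identities (2) and (3) are unchanged.

1) By (2) one triangle is in $K$, so by symmetry all are. The rest is as before.

2) Fix $z$. Each $c\in\mathfrak D$ equals $\nabla f$ for $f(x)=c(x,z)$, so $K\subseteq\{\nabla g:g\in\mathbb Q^X\}$. Suppose some $c\in\mathfrak D$ has $c(x,y)\ne0$. Writing $1_x$ for the indicator function of $x$, we have
$$c-c^{(xy)}=c(x,y)\,\nabla(1_x-1_y).$$
By Step 1 and symmetry, every $\nabla(1_u-1_v)$ is in $K$. The functions $1_u-1_v$ and the constants span $\mathbb Q^X$, so $K=\{\nabla g:g\in\mathbb Q^X\}$. Now use 1.4(3). $\square_{4.1}$

We return to Hypothesis 1.1 and Question 0.2. The identities (2) and (3) have few terms, so a polynomial bound needs only a cheaper form of (1).

**4.2 Claim.**

*1) If (B) holds, then in (A) we can have $|J|\le9n^4$.*

*2) For odd $n$ there are $\mathfrak D$ satisfying (B) and a choice function $d$ with the following property. Every sequence producing $d$ has $|J|\ge(n^2-1)/8$, and on some pair the winner's share of the votes is at most $\frac12+\frac4{n^2-1}$. This is below 51% when $n\ge21$.*

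*Proof.* 1) Identify $X$ with $\mathbb Z/n\mathbb Z$, and let $G$ be the group of the $2n$ maps $v\mapsto a\pm v$. Any two points $x,y$ are exchanged by $v\mapsto x+y-v$. So, as in (1), $\sum_{\pi\in G}c^\pi=0$ for each $c\in\mathfrak D$. Hence every *difference* $c'-c$ of members of $\mathfrak D$ is a sum of $2n$ members of $\mathfrak D$.

The left side of (2) is a sum of three differences, and the right side is $\pm2\Delta_{xyz}$ or $\pm6\Delta_{xyz}$. So each of $\pm6\Delta_{xyz}$ is a sum of at most nine differences.

Take $c,x,y$ as in Step 3, put $m=3(s_c(x)-s_c(y))>0$, and multiply (3) by $3$. Each triangle now has coefficient $0$ or $\pm6$. Thus $me_{xy}$ is a sum of at most $3+9(n-2)\le9n$ differences, hence of at most $18n^2$ members of $\mathfrak D$. By symmetry the same holds for every $me_{uv}$. Adding over the $\binom n2$ edges of $d$ writes $md$ as a sum of at most $9n^4$ members.

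2) Take a balanced tournament, say on $\mathbb Z/n\mathbb Z$ with edges $v\to v+i$ for $1\le i\le(n-1)/2$, and reverse one edge. Let $\mathfrak D$ consist of the copies of the result. Each member has scores $2,-2,0,\dots,0$, so (B) holds.

Fix $Y\subseteq X$ of size $(n-1)/2$, and choose $d$ with $u\to v$ for all $u\in Y$ and $v\notin Y$. Suppose $d=\mathrm{maj}(t)$ with $t=\sum_{j\in J}c_j$. Let $k\ge1$ be the least value of $t(u,v)$ on these $(n^2-1)/4$ pairs. By (4),
$$k\,(n^2-1)/4\le2|J|.$$
This gives the bound on $|J|$. On a pair attaining $k$, the winner's share is $\frac12+\frac{k}{2|J|}\le\frac12+\frac4{n^2-1}$. $\square_{4.2}$
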